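\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Band-dominated operators on locally compact abelian groups via Parseval's identity}
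\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulsche and Hagger showed that an operator on a modulation space over a locally compact abelian group is norm continuous under phase space shifts exactly when both the operator and its Fourier conjugate are band-dominated. We give a short proof that uses no integral kernels. Both inclusions are read off from a single Parseval identity by choosing two window functions. The same computation, carried out on phase space, proves the accompanying compactness criterion.
\end{abstract}

\section{Introduction}

Conjugating a matrix on $\ell^2(\Z)$ by the character $j\mapsto e^{ij\theta}$ multiplies its $n$-th diagonal by $e^{in\theta}$. For a band matrix the result is norm continuous in $\theta$. This property passes to norm limits of band matrices, that is, to band-dominated operators. Conversely, if the dependence on $\theta$ is norm continuous, then the Fej\'er means of the series of diagonals are band matrices that converge to the given matrix. This use of Fej\'er's theorem goes back to de Leeuw \cite{deLeeuw}; see also \cite[Theorem 2.1.6]{RRS} and \cite[Proposition 5.5]{GK}.

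Over a non-discrete group an operator cannot be split into diagonals. Nevertheless, Fulsche and Hagger \cite{FH} extended the characterization to every locally compact abelian (lca) group $G$. Write $\Cc_{0,1}$, $\Cc_{1,0}$ and $\Cc_1$ for the algebras of operators that are norm continuous under conjugation by modulations, by translations, and by both, and write $\BDO$ for the band-dominated operators. In its detailed form \cite[Theorem 3.9, Corollary 3.10]{FH}, their main theorem concerns the modulation spaces $M^p(G)$, among which is $M^2(G)=L^2(G)$.

\begin{mainthm}\label{thm:A}
Let $G$ be an lca group and let $X(G)$ be $M^p(G)$ with $1\le p<\infty$, or $M^{\infty,0}(G)$. Then
\[
\Cc_{0,1}(X(G))=\BDO(X(G)),\qquad \Cc_{1,0}(X(G))=\Fc^{-1}\BDO(X(\Gh))\Fc,
\]
and consequently $\Cc_1(X(G))=\BDO(X(G))\cap\Fc^{-1}\BDO(X(\Gh))\Fc$.
\end{mainthm}

They apply it to describe compactness in terms of the limit operators $\alpha_z(B)$ at the boundary of the phase space $\Xi=G\times\Gh$ \cite[Theorem 3.11]{FH}.

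\begin{mainthm}\label{thm:B}
Let $1<p<\infty$. An operator $B\in\Lc(M^p(G))$ is compact if and only if $B$ and $\Fc B\Fc^{-1}$ are band-dominated and $\alpha_z(B)=0$ for all $z\in\partial\Xi$.
\end{mainthm}

The substitute for a Fej\'er mean is a weighted average of the conjugates of an operator by characters. The difficulty is to relate such averages to supports. In \cite{FH} this is done on $G\times G$: the kernel theorem for the Feichtinger algebra assigns a distribution to the operator, one lemma computes the kernel of an average, and a second lemma translates the band condition into a condition on the support of the kernel. The Cohen--Hewitt theorem is also used, though less essentially. Earlier, Georgescu and Gol\'enia \cite[Proposition 4.11]{GG} had used the same averages to prove $\Cc_{0,1}\subseteq\BDO$ in a Hilbert space setting; see also \cite[Section 2]{Georgescu}. The theory of spectral subspaces \cite{Arveson,BK} gives an analogous statement when the band-width is defined as a spectrum, but this spectrum then has to be compared with supports.

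We keep the averages and replace the passage through kernels by the identity
\begin{equation}\label{eq:intro}
\int_G\ip{A(a_tf)}{b_tg}\dd t=\int_{\Gh}\widehat a(\nu)\overline{\widehat b(\nu)}\,\ip{A(\nu f)}{\nu g}\dd\nu ,
\end{equation}
where $a_t$ and $b_t$ are the translates of two compactly supported windows. On $L^2(G)$ this is Parseval's identity for the vector-valued functions $t\mapsto a_tf$ and $t\mapsto b_tg$. In general it is one application of Fubini's theorem. The left-hand side always defines a band operator, and the right-hand side always defines an element of $\Cc_{0,1}$. If $A$ is a band operator, a wide window $a$ makes the left-hand side equal to $\ip{Af}{g}$. If $A\in\Cc_{0,1}$, a window $a=b$ with concentrated Fourier transform brings the right-hand side close to it. These two choices prove Theorem~\ref{thm:A}.

The ingredients have precedents. For $a=b$, identity \eqref{eq:intro} is known in physics as the equivalence of unsharp position measurements and random momentum kicks \cite{Vacchini}. Cutting an operator by a family of windows is standard in limit operator theory \cite{RRS,SW}, and our pair of unequal windows comes from the classical construction of plateau functions \cite[Section 2.6]{Rudin}. What we add is the observation that \eqref{eq:intro} settles both inclusions directly. The argument applies to any Banach space of distributions on which the modulations are isometric and strongly continuous, for instance to $L^p(G)$ with $p<\infty$.

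For Theorem~\ref{thm:B}, the proof in \cite{FH} is omitted in favour of a reference to the methods of quantum harmonic analysis \cite{Werner,FG}. We include a direct proof. It follows Werner's idea \cite{Werner} of writing an average of $B$ as a localization operator, and it needs no Tauberian theorem.

Section~\ref{sec:spaces} fixes notation and lists the standard facts that we use. Section~\ref{sec:algebras} contains the definitions and proofs. An example in the appendix shows that $M^{\infty,0}(G)$ cannot be replaced by $M^\infty(G)$ in Theorem~\ref{thm:A}.

\section{Modulation spaces}\label{sec:spaces}

Let $G$ be an arbitrary lca group, written multiplicatively. The neutral elements of $G$ and $\Gh$ are $e$ and $1$. We put $\Fc a(\nu)=\widehat a(\nu)=\int_G a(x)\overline{\nu(x)}\dd x$ and normalize the Haar measures so that $\Fc$ is unitary. For $t\in G$ and $z=(x,\nu)\in\Xi$ let
\[
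f_t(y):=f(t^{-1}y),\qquad U_zf:=\nu f_x,\qquad \Wc_\psi f(z):=\ip{f}{U_z\psi}.
\]
The additional phase factor in $U_z$ allowed in \cite{FH} changes none of the spaces or algebras below.

The Feichtinger algebra $S_0=S_0(G)$ consists of the $\psi\in L^2(G)$ with $\Wc_\psi\psi\in L^1(\Xi)$. It is normed by $\|\Wc_{\psi_0}\psi\|_{L^1}$ for a fixed $0\neq\psi_0\in S_0$. Its antidual is $S_0'$, and the pairing $\ip{\cdot}{\cdot}$ extends the inner product of $L^2(G)$. The spaces $M^p(G)$ and $M^{\infty,0}(G)$ consist of the $f\in S_0'$ for which $\Wc_{\psi_0}f$ lies in $L^p(\Xi)$ and $C_0(\Xi)$, respectively. We use the following basic facts \cite{Fei81,Fei83,FeiGr,Jakobsen}.

\begin{itemize}
\item[(F1)] $S_0$ is a Banach algebra under pointwise multiplication, is invariant under complex conjugation, and embeds continuously into $C_0(G)$ and $L^1(G)$. The subspace $\Dc:=S_0\cap C_c(G)$ is dense in $S_0$ and in $L^2(G)$. For each compact set, some function in $\Dc$ equals $1$ on a neighbourhood of that set.
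\item[(F2)] Each space $X(G)$ in Theorem~\ref{thm:A} is a Banach space, independent of $\psi_0$ up to equivalence of norms. The inclusions $S_0\subseteq X(G)\subseteq S_0'$ are continuous, and the first has dense range. The operators $U_z$ are isometries of $X(G)$ and are strongly continuous in $z$. The map $\Fc\colon X(G)\to X(\Gh)$ is an isomorphism. All of this applies in particular to $M^1(G)=S_0$.
\item[(F3)] For $1<p<\infty$ and $\frac1p+\frac1q=1$, the pairing identifies $M^q(G)$ with the antidual of $M^p(G)$. (This is needed only for Theorem~\ref{thm:B}.)
\end{itemize}

For $f\in S_0'$ and $a\in S_0$, the product is defined by $\ip{af}{g}=\ip{f}{\overline a g}$. As usual, $\supp f$ is the smallest closed set such that $\ip{f}{g}=0$ for all $g\in\Dc$ supported in its complement. Thus, for $a\in\Dc$, we have $af=0$ if $\supp a$ misses $\supp f$, and $\supp(f-af)$ misses every open set on which $a=1$.

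\begin{assumption}\label{ass}
$X$ is a Banach space, continuously embedded in $S_0'(G)$, on which the modulations $f\mapsto\nu f$, $\nu\in\Gh$, form a strongly continuous group of isometries.
\end{assumption}

By (F2), the spaces in Theorem~\ref{thm:A} satisfy this assumption. For $a,b,g\in\Dc$ and $f\in X$ we have
\begin{align}
a_tf&=\int_{\Gh}\widehat a(\nu)\overline{\nu(t)}\,\nu f\dd\nu &&\text{in } X,\label{eq:inv}\\
\widehat b(\nu)\,\nu g&=\int_G\nu(t)\,b_tg\dd t &&\text{in } S_0.\label{eq:ft}
\end{align}
The integrals converge because $\widehat a\in L^1(\Gh)$ and $t\mapsto b_tg$ is continuous with compact support. Evaluated at a point of $G$, \eqref{eq:ft} is the definition of $\widehat b$. Likewise, the identity $\overline{a_t}g=\int\overline{\widehat a(\nu)}\nu(t)\,\overline\nu g\dd\nu$ in $S_0$ is pointwise Fourier inversion, and pairing it with $f$ gives \eqref{eq:inv}. In particular, $a_tf\in X$.

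All our vector-valued integrals are Bochner integrals of an $L^1$-function times a bounded continuous function. Such an integrand vanishes almost everywhere outside a $\sigma$-compact set, so no countability assumption on $G$ is needed.

\section{Operator algebras and sliding windows}\label{sec:algebras}

Let $X$ satisfy Assumption~\ref{ass}. The following classes are those of \cite{FH}.

\begin{definition}
An operator $A\in\Lc(X)$ is a \emph{band operator} if there is a compact set $K\subseteq G$ such that
\begin{equation}\label{eq:band}
\supp(Af)\subseteq K\supp f\qquad\text{for all } f\in X.
\end{equation}
The norm closure of the set of band operators is $\BDO(X)$.
\end{definition}

\begin{definition}
For $\nu\in\Gh$ put $\alpha_\nu(A)f:=\nu A(\overline\nu f)$, and let
\[
\Cc_{0,1}(X):=\{A\in\Lc(X):\|\alpha_\nu(A)-A\|\to0\text{ as }\nu\to1\}.
\]
On a modulation space we also put $\alpha_z(A):=U_zAU_z^{-1}$ for $z\in\Xi$. The algebras $\Cc_{1,0}(X)$ and $\Cc_1(X)$ are defined in the same way, using $\alpha_{(x,1)}$ as $x\to e$ and $\alpha_z$ as $z\to(e,1)$, respectively.
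\end{definition}

These algebras are closed, since the conjugations are isometric. For $A\in\Lc(X)$ and $h\in L^1(\Gh)$ define the average $A_h$ by
\[
A_hf:=\int_{\Gh}h(\nu)\,\overline\nu A(\nu f)\dd\nu,\qquad f\in X.
\]
Then $\|A_h\|\le\|h\|_{L^1}\|A\|$ and $\alpha_\mu(A_h)=A_{h(\mu\,\cdot)}$. Translation is continuous in $L^1(\Gh)$, so $A_h$ always belongs to $\Cc_{0,1}(X)$.

\begin{lemma}\label{lem:parseval}
Let $A\in\Lc(X)$, $a,b\in\Dc$ and $h:=\widehat a\,\overline{\widehat b}$. Then
\[
\ip{A_hf}{g}=\int_G\ip{A(a_tf)}{b_tg}\dd t\qquad\text{for all } f\in X,\ g\in\Dc.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, Fubini's theorem and \eqref{eq:ft},
\begin{align*}
\int_G\ip{A(a_tf)}{b_tg}\dd t
&=\int_{\Gh}\widehat a(\nu)\Big\langle A(\nu f),\int_G\nu(t)\,b_tg\dd t\Big\rangle\dd\nu\\
&=\int_{\Gh}h(\nu)\ip{A(\nu f)}{\nu g}\dd\nu .
\end{align*}
Fubini's theorem applies because the integrand is continuous, is bounded by a multiple of $|\widehat a(\nu)|$, and vanishes for $t$ outside a compact set.
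\end{proof}

\begin{theorem}\label{thm:general}
If $X$ satisfies Assumption~\ref{ass}, then $\Cc_{0,1}(X)=\BDO(X)$.
\end{theorem}

\begin{proof}
Throughout, $f\in X$ and $g\in\Dc$.

``$\supseteq$'': Let $A$ satisfy \eqref{eq:band}. Choose $b\in\Dc$ with $\int_Gb=1$, and $a\in\Dc$ equal to $1$ near $K^{-1}\supp b$. The support of $f-a_tf$ misses $tK^{-1}\supp b$, so the support of $A(f-a_tf)$ misses $t\supp b$. Hence $\ip{A(a_tf)}{b_tg}=\ip{Af}{b_tg}$ for all $t$. Lemma~\ref{lem:parseval} and \eqref{eq:ft} with $\nu=1$ now give
\[
\ip{A_hf}{g}=\int_G\ip{Af}{b_tg}\dd t=\ip{Af}{g}.
\]
Thus $A=A_h\in\Cc_{0,1}(X)$. The inclusion follows because $\Cc_{0,1}(X)$ is closed.

``$\subseteq$'': Let $A\in\Cc_{0,1}(X)$. Take $a=b\in\Dc$ and put $K:=(\supp a)(\supp a)^{-1}$. If $\supp g$ misses the closed set $K\supp f$, then no translate of $\supp a$ meets both $\supp f$ and $\supp g$, and the integrand in Lemma~\ref{lem:parseval} vanishes. So $A_h$ is a band operator for $h=|\widehat a|^2$. By Plancherel's theorem and the density of $\Dc$ in $L^2(G)$, these $h$ are dense among the non-negative functions in $L^1(\Gh)$. Hence $A_h\in\BDO(X)$ for all integrable $h\ge0$. If $h$ is the normalized indicator function of a compact neighbourhood $V$ of $1$, then
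\begin{equation}\label{eq:approx}
\|A_h-A\|\le\sup_{\nu\in V}\|\alpha_\nu(A)-A\|,
\end{equation}
which tends to $0$ as $V$ shrinks. Therefore $A\in\BDO(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first equality is a case of Theorem~\ref{thm:general}. The Fourier transform turns translation by $x$ into multiplication by the character $\nu\mapsto\overline{\nu(x)}$ of $\Gh$. By Pontryagin duality it follows that $\Cc_{1,0}(X(G))=\Fc^{-1}\Cc_{0,1}(X(\Gh))\Fc$, so the second equality is Theorem~\ref{thm:general} for $\Gh$. Finally, $\Cc_1=\Cc_{0,1}\cap\Cc_{1,0}$, because $\alpha_{(x,\nu)}$ is the composition of the isometries $\alpha_\nu$ and $\alpha_{(x,1)}$.
\end{proof}

This completes the proof of the main theorem, and we turn to compactness. Let $1<p<\infty$ and $\frac1p+\frac1q=1$. The maximal ideal space of the algebra $\BUC(\Xi)$ of bounded uniformly continuous functions is a compactification $\Xi\cup\partial\Xi$ of $\Xi$. For $B\in\Cc_1(M^p(G))$, the functions
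\begin{equation}\label{eq:coeff}
z\mapsto\ip{\alpha_z(B)f}{g},\qquad f\in M^p(G),\ g\in M^q(G),
\end{equation}
belong to $\BUC(\Xi)$. By (F3), their values at $z\in\partial\Xi$ define an operator $\alpha_z(B)$. In \cite{FH} it is defined as a strong limit, which necessarily agrees with this weak limit. A continuous function on the compactification vanishes on $\partial\Xi$ exactly when its restriction lies in $C_0(\Xi)$. So $\alpha_z(B)=0$ for all $z\in\partial\Xi$ if and only if all the functions \eqref{eq:coeff} lie in $C_0(\Xi)$.

We need a phase space version of Lemma~\ref{lem:parseval}. The map $f\otimes\overline\psi\mapsto\Wc_\psi f$ is a measure-preserving change of variables followed by a partial Fourier transform, so it extends to a unitary from $L^2(G\times G)$ onto $L^2(\Xi)$. This has two familiar consequences. The functions $\Wc_\psi\varphi$ with $\varphi,\psi\in S_0$ span a dense subspace of $L^2(\Xi)$, and
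\begin{equation}\label{eq:repr}
\int_\Xi\Wc_\psi f(z)\,U_z\varphi\dd z=\ip{\varphi}{\psi}f\qquad\text{for } f,\varphi,\psi\in S_0,
\end{equation}
where the integral converges in $S_0$. For $h\in L^1(\Xi)$ we now write
\[
B_hf:=\int_\Xi h(w)\,U_w^{-1}BU_wf\dd w,
\]
so that again $\|B_h\|\le\|h\|_{L^1}\|B\|$. The next identity is a rank-one instance of the associativity of Werner's convolutions \cite{Werner}.

\begin{lemma}\label{lem:phase}
Let $B\in\Lc(M^p(G))$ and $\varphi_1,\varphi_2,\psi_1,\psi_2\in S_0$. Put $h:=\Wc_{\psi_1}\varphi_1\cdot\overline{\Wc_{\psi_2}\varphi_2}$ and $s(z):=\ip{BU_z\varphi_1}{U_z\varphi_2}$. Then
\[
\ip{B_hf}{g}=\int_\Xi s(z)\,\Wc_{\psi_1}f(z)\,\overline{\Wc_{\psi_2}g(z)}\dd z\qquad\text{for all } f,g\in S_0.
\]
\end{lemma}

\begin{proof}
We have $U_wU_zU_w^{-1}=\sigma(w,z)U_z$, where $\sigma((y,\mu),(x,\nu))=\mu(x)\overline{\nu(y)}$. Replace $\varphi$ by $U_w^{-1}\varphi$ in \eqref{eq:repr} and apply $U_w$ to obtain
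\begin{equation}\label{eq:swap}
\int_\Xi\sigma(w,z)\,\Wc_\psi f(z)\,U_z\varphi\dd z=\Wc_\psi\varphi(w)\,U_wf .
\end{equation}
With the roles of $f$ and $\varphi$ exchanged, this reads
\[
\Wc_{\psi_1}f(z)\,U_z\varphi_1=\int_\Xi\overline{\sigma(w,z)}\,\Wc_{\psi_1}\varphi_1(w)\,U_wf\dd w .
\]
Insert this into the right-hand side of the asserted formula. Since $\Wc_{\psi_1}\varphi_1$ and $\Wc_{\psi_2}g$ are integrable, Fubini's theorem turns that side into
\[
\int_\Xi\Wc_{\psi_1}\varphi_1(w)\Big\langle BU_wf,\int_\Xi\sigma(w,z)\,\Wc_{\psi_2}g(z)\,U_z\varphi_2\dd z\Big\rangle\dd w .
\]
By \eqref{eq:swap}, this equals $\int_\Xi h(w)\ip{BU_wf}{U_wg}\dd w=\ip{B_hf}{g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, we have to show that $B$ is compact if and only if $B\in\Cc_1(M^p(G))$ and the functions \eqref{eq:coeff} lie in $C_0(\Xi)$.

Let $B$ be compact. Strong convergence of isometries is uniform on compact sets, so $(U_z-I)B$ and $(U_z^{-1}-I)B^*$ tend to $0$ in norm as $z\to(e,1)$. Hence $\|\alpha_z(B)-B\|=\|U_zB-BU_z\|\to0$. Next, the function $z\mapsto\ip{U_z^{-1}f}{g}$ lies in $C_0(\Xi)$ for $f,g\in S_0$, because $S_0\subseteq M^{\infty,0}(G)$. By density the same holds for $f\in M^p(G)$ and $g\in M^q(G)$. So $U_z^{-1}f$ is bounded and tends weakly to $0$ as $z\to\infty$, and compactness gives $\|\alpha_z(B)f\|=\|BU_z^{-1}f\|\to0$.

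Conversely, suppose that $B$ satisfies the two conditions, and let $h$ and $s$ be as in Lemma~\ref{lem:phase}. Then $s(z)=\ip{\alpha_{z^{-1}}(B)\varphi_1}{\varphi_2}$, so $s\in C_0(\Xi)$. For $r\in C_c(\Xi)$, the operator
\[
T_r:=\int_\Xi r(z)\,\ip{\,\cdot\,}{U_z\psi_1}\,U_z\psi_2\dd z
\]
is compact, being the integral of a norm continuous, compactly supported family of operators of rank at most one. Lemma~\ref{lem:phase} and H\"older's inequality give
\[
|\ip{(B_h-T_r)f}{g}|\le\|s-r\|_\infty\|\Wc_{\psi_1}f\|_{L^p}\|\Wc_{\psi_2}g\|_{L^q}\qquad\text{for } f,g\in S_0.
\]
By (F2) and (F3) we get $\|B_h-T_r\|\le C\|s-r\|_\infty$ with $C$ independent of $r$. Hence $B_h$ is compact.

The functions $h$ of this form span a dense subspace of $L^1(\Xi)$, because the $\Wc_\psi\varphi$ span a dense subspace of $L^2(\Xi)$ and every $L^1$-function is a product of two $L^2$-functions. Thus $B_h$ is compact for every $h\in L^1(\Xi)$. Since $B\in\Cc_1(M^p(G))$, the estimate \eqref{eq:approx}, with $\Xi$ in place of $\Gh$, shows that $B$ is a norm limit of such operators.
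\end{proof}

\appendix

\section{The endpoint space \texorpdfstring{$M^\infty$}{M-infinity}}

Theorem 3.9 of \cite{FH} is printed with the range $1\le p\le\infty$. It is subject to \cite[Remark 3.4]{FH}, which excludes $M^\infty(G)$ and offers $M^{\infty,0}(G)$ in its place. The following example shows that this reading is forced.

\begin{example}
Let $G=\Z$, so that $M^\infty(G)=\ell^\infty(\Z)$. The powers of an element of a compact group return infinitely often to each neighbourhood of the identity. Hence the sets
\[
\{n\ge N:|\nu(n)-1|<\varepsilon\text{ for all }\nu\in F\},\qquad N\in\mathbb N,\ \varepsilon>0,\ F\subseteq\widehat\Z\text{ finite},
\]
are non-empty and form a filter base. Let $\omega$ be an ultrafilter containing them, and put $Af:=(\lim_\omega f)\,\delta_0$. Since $\lim_\omega\nu=1=\nu(0)$ for every character $\nu$, the operator $A$ commutes with all modulations. As $\Z$ is discrete, $A\in\Cc_{0,1}=\Cc_1$.

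Now let $B$ satisfy \eqref{eq:band} with $K\subseteq[-N,N]$, and let $f$ be the indicator function of $\{n:n>N\}$. Then $(Bf)(0)=0$ and $(Af)(0)=1$. So $\|A-B\|\ge1$ for every band operator $B$, and $A$ is not band-dominated.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arveson} W.~Arveson, On groups of automorphisms of operator algebras, \emph{J. Funct. Anal.} 15 (1974), 217--243.

\bibitem{BK} A.~G. Baskakov and I.~A. Krishtal, Memory estimation of inverse operators, arXiv:1103.2748.

\bibitem{deLeeuw} K.~de Leeuw, An harmonic analysis for operators I: Formal properties, \emph{Illinois J. Math.} 19 (1975), 593--606.

\bibitem{Fei81} H.~G. Feichtinger, On a new Segal algebra, \emph{Monatsh. Math.} 92 (1981), 269--289.

\bibitem{Fei83} H.~G. Feichtinger, Modulation spaces on locally compact abelian groups, Technical report, University of Vienna, 1983; reprinted in \emph{Wavelets and Their Applications}, Allied Publishers, 2003.

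\bibitem{FeiGr} H.~G. Feichtinger and K.~Gr\"ochenig, Banach spaces related to integrable group representations and their atomic decompositions I, \emph{J. Funct. Anal.} 86 (1989), 307--340.

\bibitem{FG} R.~Fulsche and N.~Galke, Quantum harmonic analysis on locally compact abelian groups, arXiv:2308.02078.

\bibitem{FH} R.~Fulsche and R.~Hagger, Band-dominated and Fourier-band-dominated operators on locally compact abelian groups, arXiv:2504.17442.

\bibitem{Georgescu} V.~Georgescu, On the essential spectrum of elliptic differential operators, arXiv:1705.00379.

\bibitem{GG} V.~Georgescu and S.~Gol\'enia, Decay preserving operators and stability of the essential spectrum, arXiv:math/0411489.

\bibitem{GK} K.~Gr\"ochenig and A.~Klotz, Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices, arXiv:0904.0386.

\bibitem{Jakobsen} M.~S. Jakobsen, On a (no longer) new Segal algebra: a review of the Feichtinger algebra, \emph{J. Fourier Anal. Appl.} 24 (2018), 1579--1660.

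\bibitem{RRS} V.~Rabinovich, S.~Roch and B.~Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

\bibitem{Rudin} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{SW} J.~\v{S}pakula and R.~Willett, A metric approach to limit operators, \emph{Trans. Amer. Math. Soc.} 369 (2017), 263--308.

\bibitem{Vacchini} B.~Vacchini, On the precise connection between the GRW master-equation and master-equations for the description of decoherence, arXiv:quant-ph/0701218.

\bibitem{Werner} R.~Werner, Quantum harmonic analysis on phase space, \emph{J. Math. Phys.} 25 (1984), 1404--1411.

\end{thebibliography}

\end{document}
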